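# A short proof of rigidity for the Torelli complex of the one-holed genus two surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kida and Yamagata proved that every superinjective self-map of the Torelli complex of $S_{2,1}$ is induced by a mapping class. They deduced the same for injections of finite index subgroups of the Torelli group into the Torelli group. We give a short proof of both results, based on a twelve-vertex subgraph read off from a right-angled hexagon. The proof uses no rigidity theorem for any other complex, and it needs only local injectivity.

## 1. Introduction

Let $S=S_{2,1}$ be the compact orientable surface of genus two with one boundary component. Let $\mathrm{Mod}^*(S)$ be its extended mapping class group, where isotopies may move the boundary. Let $\mathrm{Mod}(S)$ be the orientation-preserving subgroup, and let $\mathcal I$ be the Torelli group, the kernel of the action on $H_1(S;\mathbb Z)$.

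A *bounding pair* is a pair of disjoint, non-isotopic, nonseparating curves whose union separates $S$. The vertices of the *Torelli complex* $\mathcal T$ are the isotopy classes of essential separating curves and of bounding pairs. Pairwise disjoint vertices span a simplex. For this surface $\mathcal T$ is a graph.

A simplicial map is *superinjective* if it sends intersecting vertices to intersecting vertices. A *morphism* of graphs sends adjacent vertices to adjacent vertices. It is *locally injective* if it is injective on the neighbours of each vertex.

**Theorem.**

1. *Every locally injective morphism $\mathcal T\to\mathcal T$, and in particular every superinjective map, is induced by a unique element of $\mathrm{Mod}^*(S)$.*
2. *If $\Gamma\le\mathcal I$ has finite index and $f\colon\Gamma\to\mathcal I$ is an injective homomorphism, then there is a unique $\gamma_0\in\mathrm{Mod}^*(S)$ with $f(\gamma)=\gamma_0\gamma\gamma_0^{-1}$ for all $\gamma\in\Gamma$.*

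### Previous results

Part 1 for superinjective maps and part 2 are the main theorem of Kida and Yamagata [KY]. Results of this kind for other surfaces are due to Farb–Ivanov [FI], McCarthy–Vautaw [MV], Brendle–Margalit [BM] and Kida [K1, K2].

The proof in [KY] is the only one I know for $S_{2,1}$. It first classifies the hexagons in $\mathcal T$ with at most two bounding pairs. It then proves surjectivity, using theorems from [K1, K2] about $S_{1,3}$ and $S_{1,2}$. Finally it constructs an automorphism of the curve complex and applies Ivanov's theorem [I2].

### What is new

The proof below needs none of those steps. We exhibit a twelve-vertex subgraph $F\subset\mathcal T$ on which every type-preserving morphism agrees with a mapping class (Proposition 5). One equation in a free group then spreads this agreement over all of $\mathcal T$ (Proposition 7). Injectivity is used only to show that the two types of vertices are preserved, and local injectivity suffices for that.

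Several ideas are borrowed.

- The description of vertices in the universal cover is that of Kent–Leininger–Schleimer [KLS].
- The idea of telling types apart by twisting and counting paths comes from [KY]. Here the count follows from convexity.
- Detecting intersection number one by disjointness goes back to Ivanov [I2].
- Closed chains, and spreading rigidity along a generating set, are used for curve complexes by Aramayona–Leininger [AL].
- Part 2 is deduced from part 1 by the usual scheme [I2, BM, K1]. We include the argument.

### Standard facts used

We regard $S$ as a closed genus two surface $\Sigma$ with a marked point $p$, and put $\pi=\pi_1(\Sigma,p)$. Besides elementary surface topology and hyperbolic geometry, part 1 uses the following facts.

**(A)** (Dehn–Nielsen–Baer [FM, Ch. 8].) The natural map $\mathrm{Mod}^*(S)\to\mathrm{Aut}(\pi)$ is an isomorphism, under which point-pushing maps correspond to inner automorphisms. Each automorphism $g$ induces a homeomorphism of the circle at infinity, taking the attracting fixed point of each $x\neq1$ to that of $g(x)$.

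**(B)** (Lickorish, Humphries [FM, §4.4].) The Dehn twists about a chain of five curves generate $\mathrm{Mod}(S)$. This group is transitive on separating curves and on bounding pairs.

**(C)** In a one-holed torus, essential curves are nonseparating, and disjoint ones are isotopic. Disjointness gives a bijection between isotopy classes of essential arcs and of essential curves. Disjoint arcs correspond to curves that coincide or cross once.

## 2. Lines and regions

Write $\Sigma=\mathbb H^2/\pi$ and fix a lift $\tilde p$ of $p$. In Sections 2–5, a *curve in $\Sigma$* is a simple closed geodesic. A *handle* is a component of the complement of a separating curve in $\Sigma$. In $\mathbb H^2$ we use three terms:

- a *line* is a component of the preimage of a nonseparating curve;
- a *wall* is a component of the preimage of a separating curve;
- a *region* is a component of the preimage of a handle.

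Regions are open convex sets bounded by walls.

**Lemma 1** (compare [KLS]). *The bounding pairs of $S$ correspond bijectively to lines, and the separating curves of $S$ to regions. Under this correspondence:*

- *two lines are never adjacent;*
- *a line is adjacent to a region exactly when it lies in that region;*
- *two regions are adjacent exactly when they border a common wall from opposite sides.*

*A mapping class $g$ takes the line or region with stabilizer $G\le\pi$ to the one with stabilizer $g(G)$.*

*Proof.* For a vertex $v$, let $Y_v$ be the component of $\Sigma\setminus v$ containing $p$. It is an annulus or a one-holed torus. Put $G_v=\pi_1(Y_v,p)\le\pi$, so that $G_{gv}=g(G_v)$.

An isotopy of $\Sigma$, allowed to move $p$, carries $Y_v$ to a collar of a nonseparating curve or to a handle. Lifting the isotopy shows that $G_v$ is the stabilizer of a line or a region. We assign this line or region to $v$. It is determined by the limit set of $G_v$, and hence $G_v$ is its own normalizer. Pushing $p$ conjugates $G_v$, so every line and region occurs.

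Suppose $G_u=G_v$. Then $Y_u$ and $Y_v$ are isotopic in $\Sigma$, so $u$ is obtained from $v$ by pushing $p$ along some $x\in\pi$. This $x$ normalizes $G_v$, so $x\in G_v$. The push can therefore be supported in $Y_v$, and $u=v$.

Two disjoint bounding pairs cut off the same annulus around $p$, so they are equal. A bounding pair $u$ is disjoint from a separating curve $v$ exactly when $Y_u\subset Y_v$ up to isotopy. Two distinct separating curves are disjoint exactly when they cobound an annulus containing $p$. In the last two cases, draw the core of the annulus through $p$ and straighten the configuration. This moves $\tilde p$ onto a line inside a region, or onto a wall between two regions, respectively. Conversely, moving $\tilde p$ onto such a line or wall produces these configurations. ∎

From now on, vertices are lines and regions, and these are the two *types*. The regions span a forest, whose components are the trees dual to the preimages of the separating curves. Adjacent regions contain no common line, so $\mathcal T$ has no triangles.

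It follows that a superinjective map $\phi$ is injective, and hence is a locally injective morphism. Indeed, if $u\ne v$ and $\phi(u)=\phi(v)$, then $u$ and $v$ are adjacent. Any other neighbour $z$ of $u$ intersects $v$. So $\phi(z)$ is both disjoint from $\phi(u)$ and intersects it, which is absurd.

**Lemma 2.** *Let $Q\neq R$ be regions containing a common line $\ell$.*

(a) *The line $\ell$ is the only line in $Q\cap R$.*

(b) *If $A$ is a region adjacent to $R$, then $Q\cap A$ is either empty or a quadrilateral whose sides lie alternately on $\partial Q$ and $\partial A$.*

*Proof.* Let $K,H,c$ be the images of $Q,R,\ell$ in $\Sigma$. The handles $K$ and $H$ are distinct, because distinct regions over one handle are disjoint. They are not complementary, because both contain $c$. So $\partial H\ne\partial K$, and these curves cross by (C).

The arcs of $\partial H\cap K$ are essential and miss $c$, so they are parallel. They cut $K$ into quadrilaterals and one annulus. The annulus contains $c$, and therefore lies in $H$.

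Intersections of regions are convex. Hence $Q\cap R$ is the universal cover of the annulus, which gives (a). Likewise $Q\cap A$, if nonempty, is a lift of one of the quadrilaterals, which gives (b). ∎

**Lemma 3.** *Two regions $A$ and $Q$ are joined by at most five non-backtracking paths of length three.*

*Proof.* At most one such path consists only of regions, since the regions span a forest. Every other path contains exactly one line. By symmetry, it suffices to show that at most two paths have the form $A,R,\ell,Q$ with $\ell$ a line.

In such a path $R\ne Q$, so $R$ determines $\ell$ by Lemma 2(a). Suppose three different regions $R$ occur. They lie in the disjoint half-planes beyond three walls of $A$. The convex set $Q$ meets all three half-planes, so it crosses all three walls. Then $Q\cap A$ has at least three sides on $\partial A$, contrary to Lemma 2(b). ∎

## 3. The frame

We now choose a convenient metric on $\Sigma$. Indices are taken modulo 6.

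Let $P\subset\mathbb H^2$ be a regular right-angled hexagon with centre $\tilde p$. Let $\ell_i$ be the geodesic containing its $i$th side, and let $r_i$ be the reflection in $\ell_i$. Then $r_i$ commutes with $r_{i\pm1}$. The group $W=\langle r_0,\dots,r_5\rangle$ tiles $\mathbb H^2$ by copies of $P$.

Take $\pi$ to be the kernel of the map $W\to(\mathbb Z/2)^2$ sending $r_i$ to $(1,0)$ for even $i$ and to $(0,1)$ for odd $i$. Then $\Sigma=\mathbb H^2/\pi$ is a closed orientable surface of genus two, made of four hexagons. The hexagons are paired in one way along their even sides and in another way along their odd sides.

The geodesic $\ell_i$ covers a curve $c_i$. These six curves form a *closed chain*: consecutive curves cross once, and the others are disjoint. So $\ell_i$ is a line. Its stabilizer is generated by
$$x_i=r_{i-1}r_{i+1}.$$
Collapsing $P$ turns $P\cup\bigcup_i c_i\subset\Sigma$ into six loops representing the $x_i$, so the $x_i$ generate $\pi$. They satisfy
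$$x_{i-1}x_{i+1}x_{i+3}=1,\qquad x_1^{-1}x_0^{-1}x_1=x_2x_3x_4x_3^{-1}.\tag{1}$$
The first relation is immediate, and both sides of the second equal $r_2x_2x_4r_2$. In particular $x_1,\dots,x_4$ generate $\pi$, and so they give a basis of $H_1(\Sigma;\mathbb Z)$.

Let $w_i=w_{i+3}$ be the geodesic through the midpoints of sides $i+2$ and $i+5$ of $P$. Its image in $\Sigma$ is the preimage of the segment $w_i\cap P$ under the folding map $\Sigma\to P$. This image is a separating curve. It bounds handles $H_i\supset c_i\cup c_{i+1}$ and $H_{i+3}\supset c_{i+3}\cup c_{i+4}$.

Let $R_i$ be the region over $H_i$ containing $\ell_i\cup\ell_{i+1}$. Its stabilizer is free with basis $x_i,x_{i+1}$. The regions $R_i$ and $R_{i+3}$ are adjacent across $w_i$.

**Definition.** The *frame* $F\subset\mathcal T$ is the 12-cycle
$$\ell_0,\ R_0,\ \ell_1,\ R_1,\ \dots,\ \ell_5,\ R_5$$
together with the three edges $R_iR_{i+3}$.

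Let $t_i\in\mathrm{Mod}(S)$ be the Dehn twist about $c_i$. With a suitable choice of its direction,
$$t_i(x_{i+1})=x_ix_{i+1},\qquad t_i(x_{i-1})=x_{i-1}x_i^{-1},\qquad t_i(x_j)=x_j\quad(j\ne i\pm1).\tag{2}$$
To see this, join $\tilde p$ to $x_j\tilde p$ through the tiles $P$, $r_{j-1}P$ and $x_jP$. This path crosses only $\ell_{j-1}$ and one lift of $c_{j+1}$, which gives the first and third formulas. The second then follows from (1). By (B), the $t_i$ generate $\mathrm{Mod}(S)$.

## 4. Types are preserved

**Proposition 4.** *A locally injective morphism $\phi\colon\mathcal T\to\mathcal T$ sends lines to lines and regions to regions.*

*Proof.* Consider the two paths
$$\ell_0,\ R_0,\ \ell_1,\ R_1\qquad\text{and}\qquad \ell_0,\ R_5,\ R_2,\ \ell_2.$$
By (2), the twist $t_2$ fixes the ends of the first path, and $t_4$ fixes the ends of the second. The lines $t_2^k\ell_1$ have stabilizers $\langle x_1x_2^{-k}\rangle$. The regions $t_4^kR_2$ have stabilizers $\langle x_2,x_3x_4^{-k}\rangle$. In both families, homology distinguishes the different values of $k$.

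So $\ell_0$ is joined to each of $R_1$ and $\ell_2$ by infinitely many non-backtracking paths of length three. By local injectivity, the same holds for their images under $\phi$.

If $\phi(\ell_0)$ were a region, Lemma 3 would force both $\phi(R_1)$ and $\phi(\ell_2)$ to be lines. This is impossible, because they are adjacent. So $\phi(\ell_0)$ is a line.

Applying this to $\phi\circ g$ for $g\in\mathrm{Mod}(S)$ shows that every line goes to a line. Every region is adjacent to a line, so every region goes to a region. ∎

## 5. Type-preserving morphisms

No injectivity is assumed in this section.

**Proposition 5.** *Every type-preserving morphism $\psi\colon F\to\mathcal T$ is the restriction of an element of $\mathrm{Mod}^*(S)$.*

*Proof.* Put $\ell_i'=\psi(\ell_i)$ and $R_i'=\psi(R_i)$, and let $c_i'$ and $H_i'$ be their images in $\Sigma$. Then $c_i'\cup c_{i+1}'\subset H_i'$, and the handles $H_i'$ and $H_{i+3}'$ are complementary.

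*Step 1: the $c_i'$ form a closed chain.* Two of these curves with distinct non-consecutive indices lie in complementary handles, so they are disjoint. Two with consecutive indices lie in one handle, so they meet by (C). Also $c_i'\neq c_{i+1}'$, because $c_{i+2}'$ meets only the second.

The curve $c_2'$ meets both $c_1'\subset H_0'$ and $c_3'\subset H_3'$. It therefore contains an essential arc of $H_0'$, and this arc misses $c_0'$. Likewise $c_5'$ contains an essential arc of $H_0'$ missing $c_1'$. These two arcs are disjoint, so $c_0'$ and $c_1'$ cross exactly once by (C). The same argument applies to every consecutive pair.

*Step 2: we may assume that $c_i'=c_i$ and $H_i'=H_i$.* The nonseparating curves $c_0',c_2',c_4'$ cut $\Sigma$ into two pairs of pants, each bounded by all three. For odd $j$, the curve $c_j'$ crosses each pair of pants in one arc from $c_{j-1}'$ to $c_{j+1}'$. So the six curves cut $\Sigma$ into four hexagons, with sides labelled $0,\dots,5$ in cyclic order, and these hexagons are paired along their odd sides.

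By symmetry they are also paired along their even sides. The two pairings differ, since $\Sigma$ is connected. This is the gluing pattern of Section 3, so a homeomorphism of $\Sigma$ takes each $c_i'$ to $c_i$.

Isotope this homeomorphism to fix $p$, and compose $\psi$ with the resulting mapping class. Now $c_i'=c_i$. Two curves that cross once lie in a unique handle, so $H_i'=H_i$.

*Step 3: the three walls are concurrent.* Let $w_i'$ be the wall between $R_i'$ and $R_{i+3}'$. We first show that $w_0'$ meets $w_1'$.

Take a geodesic segment from $\ell_1'\subset R_0'\cap R_1'$ to $\ell_4'\subset R_3'\cap R_4'$. The union of two adjacent regions and their common wall is convex. So the segment passes from $R_0'$ to $R_3'$ through $w_0'$, and from $R_1'$ to $R_4'$ through $w_1'$. If the two crossings occur at the same point, the walls meet.

Otherwise, between the two crossings the segment runs through $R_1'\cap R_3'$ or through $R_0'\cap R_4'$. The regions $R_0'$ and $R_1'$ are distinct, since $H_0\ne H_1$, and both contain $\ell_1'$. By Lemma 2(b), the set traversed is a quadrilateral whose sides lie alternately over $\partial H_0$ and $\partial H_1$. It has one side on $w_0'$ and one on $w_1'$. These sides must be consecutive, so again the walls meet.

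Shifting indices shows that $w_0',w_1',w_2'$ meet pairwise. Lifts of two different curves among $\partial H_0,\partial H_1,\partial H_2$ meet only at centres of tiles, at angles of $60^\circ$ and $120^\circ$. A hyperbolic triangle has angle sum less than $180^\circ$. Hence the three walls pass through the centre of a single tile.

*Step 4: conclusion.* The group $W$ normalizes $\pi$, so it acts on $\mathcal T$ by mapping classes, by (A). It preserves each $c_i$ and each $H_i$ in $\Sigma$. After composing $\psi$ with an element of $W$, we may assume that the tile from Step 3 is $P$.

Then $w_i'=w_i$. So $R_i'=R_i$, this being the region over $H_i$ that borders $w_i$. Finally $\ell_i'\subset R_{i-1}\cap R_i$, so $\ell_i'=\ell_i$ by Lemma 2(a). ∎

**Lemma 6.** *If $g\in\mathrm{Mod}^*(S)$ fixes the vertices $\ell_i,\ell_{i+2},\ell_{i+3},\ell_{i+4}$, then $g$ is a power of $t_i$. Consequently $\mathrm{Mod}^*(S)$ acts faithfully on $\mathcal T$.*

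*Proof.* By symmetry take $i=0$. The endpoints of $\ell_0,\ell_2,\ell_3,\ell_4$, labelled by their indices, occur on the circle at infinity in the cyclic order
$$0,\ 0,\ 2,\ 3,\ 2,\ 4,\ 3,\ 4.$$
No nontrivial rotation or reflection preserves this cyclic word. By (A), $g$ fixes all eight points, and so it fixes $x_0,x_2,x_3,x_4$.

The second relation in (1) now shows that $g(x_1)x_1^{-1}$ commutes with $x_0$. Hence $g(x_1)=x_0^kx_1$ for some $k$. So $g$ and $t_0^k$ agree on generators of $\pi$, and $g=t_0^k$. If $g$ also fixes $\ell_1$, then $k=0$. ∎

**Proposition 7.** *Every type-preserving morphism $\phi\colon\mathcal T\to\mathcal T$ is induced by an element of $\mathrm{Mod}^*(S)$.*

*Proof.* By Proposition 5 we may assume that $\phi$ is the identity on $F$. We claim that it is then the identity on each $t_i^{\pm1}F$.

By Proposition 5, $\phi\circ t_0$ agrees on $F$ with a mapping class. This class fixes $\ell_0,\ell_2,\ell_3,\ell_4$, so by Lemma 6 it is $t_0^a$ for some $a\in\mathbb Z$. Likewise $\phi\circ t_1^{-1}$ agrees on $F$ with $t_1^{-b}$ for some $b\in\mathbb Z$.

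By (2) we have $t_0(x_1)=x_0x_1=t_1^{-1}(x_0)$, so $t_0\ell_1=t_1^{-1}\ell_0$. Applying $\phi$ gives $t_0^a\ell_1=t_1^{-b}\ell_0$, that is,
$$x_0^ax_1=(x_0x_1^b)^{\pm1}.$$
In the free group on $x_0,x_1$ this forces $a=b=1$. So $\phi$ is the identity on $t_0F$ and on $t_1^{-1}F$. Shifting indices proves the claim.

Applied to $g^{-1}\phi g$, the claim says that if $\phi$ is the identity on $gF$, then it is the identity on each $gt_i^{\pm1}F$. By induction on word length, $\phi$ is the identity on $gF$ for every $g\in\mathrm{Mod}(S)$. These translates contain all vertices, by (B). ∎

Propositions 4 and 7 prove part 1 of the Theorem, with uniqueness given by Lemma 6.

## 6. Injective homomorphisms

We again view vertices as curves and bounding pairs in $S$. For a vertex $v$, let $T_v\in\mathcal I$ be the Dehn twist about $v$, or $t_ct_d^{-1}$ if $v=\{c,d\}$. The order of $c$ and $d$ will not matter.

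We use the following standard facts from Nielsen–Thurston theory [BLM, I1].

- An element of $\mathcal I$ that preserves a multicurve preserves each of its curves and each complementary component. If it restricts trivially to every component, it is a product of powers of twists about those curves, that is, a *multitwist*.
- Each $g\in\mathcal I$ has a canonical reduction multicurve $\sigma(g)$, possibly empty, and $\sigma(hgh^{-1})=h\sigma(g)$. On each complementary component, $g$ is the identity or pseudo-Anosov. For a multitwist, $\sigma(g)$ consists of the curves with nonzero exponent.
- The centralizer of a pseudo-Anosov class is virtually cyclic.

In particular, a nonzero power of $T_v$ determines $v$. Also, nonzero powers of $T_u$ and $T_v$ commute exactly when $u$ and $v$ are equal or adjacent.

**Lemma 8.** *Let $1\ne g\in\mathcal I$. The centralizer $C$ of $g$ in $\mathcal I$ contains a nonabelian free group if and only if $g$ is a power of some $T_v$.*

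*Proof.* The complement of a vertex $v$ has a component that is a two-holed torus. This component contains two separating curves of $S$ with intersection number at least two. Their twists commute with $T_v$ and generate a free group of rank two [FM, §3.5].

Conversely, suppose $C$ contains a nonabelian free group. The group $C$ preserves $\sigma=\sigma(g)$. Restriction to the components $Y$ of $S\setminus\sigma$ gives a homomorphism $C\to\prod_Y\mathrm{Mod}(Y)$ with abelian kernel.

If $g$ is pseudo-Anosov on $Y$, the image of $C$ in $\mathrm{Mod}(Y)$ is virtually cyclic. If $\chi(Y)=-1$, the image is finite. Indeed, then either $Y$ is a pair of pants, or it is a one-holed torus and $\mathrm{Mod}(Y)$ acts faithfully on $H_1(Y)\subset H_1(S)$.

Since $C$ is not virtually solvable, $g$ must be the identity on a component with $\chi\le-2$. As $\chi(S)=-3$, there is at most one other component. If there is one, it has $\chi=-1$, so $g$ is the identity there too. Thus $g=\prod_{c\in\sigma}t_c^{n_c}$ with all $n_c\neq0$, and $S\setminus\sigma$ has at most two components.

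Since $g$ acts trivially on homology, $\sum_c n_c\langle c,z\rangle^2=0$ for all $z\in H_1(S)$, where $\langle\, ,\rangle$ is the intersection form. The nonseparating curves of $\sigma$ fall into at most three isotopy classes in $\Sigma$. Up to sign, these classes represent distinct members of a triple $\alpha,\beta,\alpha+\beta$ in homology, with $\alpha,\beta$ independent. The three corresponding quadratic forms in $z$ are linearly independent. So the exponents in each class sum to zero, and each class is a bounding pair.

Hence $g$ is a product of powers of elements $T_v$ for pairwise disjoint vertices $v$. Two distinct disjoint vertices cut $S$ into three components, so only one vertex occurs. ∎

*Proof of part 2.* Choose $n>0$ with $T_v^n\in\Gamma$ for all $v$. By Lemma 8 and finiteness of the index, the centralizer of $T_v^n$ in $\Gamma$ contains a nonabelian free group. Since $f$ is injective, Lemma 8 gives
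$$f(T_v^n)=T_{\phi(v)}^{m(v)}$$
for a unique vertex $\phi(v)$ and some $m(v)\ne0$.

If $\phi(u)=\phi(v)$, then $T_u$ and $T_v$ have a common nontrivial power, so $u=v$. Since $f$ preserves commutation, $\phi$ is an injective morphism. By part 1 it is induced by some $\gamma_0\in\mathrm{Mod}^*(S)$.

For $\gamma\in\Gamma$, apply $f$ to the identity $\gamma T_v^n\gamma^{-1}=T_{\gamma v}^{\pm n}$. This gives $f(\gamma)\gamma_0v=\gamma_0\gamma v$ for every vertex $v$. The action on $\mathcal T$ is faithful, so $f(\gamma)=\gamma_0\gamma\gamma_0^{-1}$.

Any other element that induces $f$ by conjugation also induces $\phi$, and so it equals $\gamma_0$. ∎
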